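\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Bridgeland stability and dHYM in higher rank]{Bridgeland stability and the deformed Hermitian-Yang-Mills equation in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
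\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mass}{mass}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We relate Bridgeland stability to the deformed Hermitian-Yang-Mills (dHYM) equation for vector bundles $E$ of any rank on projective manifolds of any dimension. The equation is imposed on Finsler metrics, and stability is tested on the symmetric powers $S^kE$ at volume $k\omega$. In every phase, the volume of a Finsler metric bounds the asymptotic Bridgeland mass from above. In the supercritical range we prove that this bound is sharp, with no stability assumption, and that the phase distribution of every minimizing sequence converges to the asymptotic Bridgeland Harder-Narasimhan type. In this range, therefore, asymptotic semistability is equivalent to the existence of approximate solutions. We also disprove, in every dimension $n\geq 12$, the winding number formula for the lifted angle proposed by Collins and Yau.
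\end{abstract}

\maketitle

\section{Introduction}

The supersymmetric branes of the $B$-model have two proposed descriptions. For Mari\~no-Minasian-Moore-Strominger \cite{MMMS} and Leung-Yau-Zaslow \cite{LYZ} they are solutions of the deformed Hermitian-Yang-Mills (dHYM) equation, the mirror of the special Lagrangian equation. For Douglas and Bridgeland \cite{Br} they are the stable objects of $D^bCoh(X)$. Collins-Yau \cite{CY} record the expectation that the two descriptions agree.

\begin{conj}[Folklore]\label{conj}
For a suitable Bridgeland stability condition, a holomorphic vector bundle is stable exactly when it carries a solution of the dHYM equation.
\end{conj}

They develop an obstruction theory for line bundles, and in \cite[Section 8]{CY} they raise three further problems. What is the dHYM equation in higher rank? Can the Harder-Narasimhan filtration of an unstable bundle be seen analytically? Is the lifted angle of a solution the winding number of its central charge?

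Much has since been learned in rank one. Supercritical solvability was characterized numerically by G.~Chen \cite{Chen} and Chu-Lee-Takahashi \cite{CLT}. Unstable classes have been studied through birational slopes, mostly for the $J$-equation, by Datar-Mete-Song \cite{DMS}, Fu \cite{Fu} and J.~Liu \cite{JLiu}. On the categorical side, C.~Li \cite{Li} constructed stability conditions on all projective manifolds. The comparison between the two sides has been made mainly on surfaces. There a stable line bundle need not admit a solution \cite{CS}, and the remedy is to test $L^k$ at volume $k\omega$ with $k\to\infty$; see Fan \cite{Fan} and M\"akel\"a \cite{Mak}. In higher rank, the matrix equation suggested in \cite{CY} is understood near the large volume limit \cite{DMcS} and in symmetric examples \cite{CZ}, but even its ellipticity is a difficulty \cite{CG}.

In this paper we prove a large scale form of Conjecture~\ref{conj} in all ranks and dimensions, together with its extension to unstable bundles. We replace $L^k$ by $S^kE$, and this leads to a scalar equation on $\PP(E)$ in place of the matrix equation.

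Let $X\subset\PP^N$ be a projective manifold of dimension $n$, let $H$ be the hyperplane class, and let $\omega\in c_1(H)$ be any K\"ahler form. Let $E\to X$ be a holomorphic vector bundle. Put $p:Y=\PP(E)\to X$, $L=\cO(1)$ and $d=\dim Y$, so that $Rp_*L^k=S^kE$. By a \emph{Finsler metric} we mean a smooth closed real $(1,1)$ form $\alpha\in c_1(L)$ which is positive on the fibers of $p$. The $\alpha$-orthogonal complement of the fibers is identified with $p^*TX$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\alpha$ on it, with respect to $\omega$, and set
\[
Q(\alpha)=\sum_{j=1}^n\arccot\lambda_j\in(0,n\pi),\qquad
\Omega(\alpha)=\frac{(\alpha+ip^*\omega)^d}{d!}=e^{iQ(\alpha)}|\Omega(\alpha)|.
\]
Our \emph{dHYM equation} is
\begin{equation}\label{dHYM}
Q(\alpha)=\text{constant}.
\end{equation}
In rank one this is the usual equation, with Lagrangian phase $n\frac\pi2-Q$, and $Q<\pi$ is the supercritical range. If $\alpha$ comes from a Hermitian metric, \eqref{dHYM} asks that the Griffiths curvature have the same phase along every unit vector; $T\PP^n$ is an example. Formally, \eqref{dHYM} is the geodesic equation of \cite{CY}, with the annulus replaced by the fiber of $p$. Define the \emph{volume} and the \emph{phase distribution} by
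\[
V(\alpha)=\int_Y|\Omega(\alpha)|,\qquad \mu_\alpha=Q(\alpha)_*|\Omega(\alpha)|.
\]

For $k\gg0$ let $\sigma_k^X$ be Li's stability condition, with central charge
\[
Z_k(F)=-\int_Xe^{-ikH}\ch(F)\,{\rm td}(N_{X/\PP^N})^{-1}.
\]
On surfaces and threefolds it is given by tilting \cite{CF}. If $S^kE$ has Harder-Narasimhan factors $A_j$ of phases $\phi_j$, we put
\[
\mu_k=k^{-d}\sum_j|Z_k(A_j)|\,\delta_{\pi(1-\phi_j)}.
\]
The total mass $|\mu_k|$ is $k^{-d}$ times the Bridgeland mass of $S^kE$. Finally, for a measure $\mu$ on $\R$ and $\theta\in\R$, let
\[
h_\theta(\mu)=\int_{[\theta-\pi,\theta]}\sin(\theta-x)\,d\mu(x).
\]

\begin{thm}\label{main}
Let $E$ be any holomorphic vector bundle on $X$.
\begin{enumerate}
\item For every Finsler metric $\alpha$ and every $\theta\in\R$,
\[
\limsup_{k\to\infty}h_\theta(\mu_k)\leq h_\theta(\mu_\alpha),\qquad \limsup_{k\to\infty}|\mu_k|\leq V(\alpha).
\]
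\item Suppose that some Finsler metric has $Q<\pi$. Then $\mu_k$ converges weakly to a measure $\mu_E$, and
\[
|\mu_E|=\inf_\alpha V(\alpha),
\]
where the infimum runs over all Finsler metrics. Moreover, $\mu_{\alpha_j}\to\mu_E$ for every minimizing sequence $\alpha_j$.
\end{enumerate}
\end{thm}

The hypothesis in (2) is a positivity condition and not a stability condition. It holds for any bundle after twisting by a high power of $H$. It also holds for any line bundle of hypercritical phase whose space $\mathcal H$ of almost calibrated potentials is non-empty, which is the setting of \cite{CY}. Thus (2) answers the second problem above at large scale.

Assume $\int_Y\Omega\neq0$. We call $E$ \emph{asymptotically semistable of angle $\theta$} if $\mu_k\to|\int_Y\Omega|\,\delta_\theta$. We say that $E$ has \emph{approximate solutions of angle $\theta$} if there are Finsler metrics with $\int_Y|Q(\alpha_j)-\theta|\,|\Omega(\alpha_j)|\to0$.

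\begin{cor}\label{DUY}
If $E$ has approximate solutions of angle $\theta$, then it is asymptotically semistable of angle $\theta$. The converse holds if some Finsler metric has $Q<\pi$.
\end{cor}

This is less than Conjecture~\ref{conj} as literally stated. It concerns the powers $S^kE$ rather than $E$, the solutions are approximate, and we prove no converse in lower phase.

The corollary shows that the lifted angle of a solution is a limit of Bridgeland phases. Collins-Yau proposed to compute it instead as the winding angle of $Z_X(t)=-\int_Xe^{-it\omega}\ch(L)$, as $t$ runs from $\infty$ to $1$, and their conjectural Chern number inequalities express this formula. It was proved for supercritical solutions on threefolds by Collins-Xie-Yau \cite{CXY}, and for hypercritical solutions on fourfolds by Han-Jin \cite{HJ}.

\begin{thm}\label{wind}
For every $n\geq12$ there are a projective toric $n$-fold $(X,\omega)$ and an ample line bundle with a dHYM solution of phase $\hat\theta\in((n-1)\frac\pi2,n\frac\pi2)$, such that the winding angle of $Z_X(t)$ is $\hat\theta-2\pi$.
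\end{thm}

Let us describe the proof of Theorem~\ref{main}. Li's stability conditions come from products of elliptic curves. On such a product, a twisted convolution bounds $h_\theta$ by the ordinary cohomology of one explicit twist. The bound is sharp when the curvature is diagonal. We construct maps to projective space which almost diagonalize a given curvature form, and then apply Demailly's holomorphic Morse inequalities \cite{Dem85}. The eigenframe varies along the fibers of $p$, so this has to be done on $Y$. We return to $X$ by an adiabatic limit theorem for Harder-Narasimhan measures. For the opposite inequality, a degenerating flow produces singular subsolutions, whose multiplier ideals give the required subobjects.

The model for Theorem~\ref{main} is the Atiyah-Bott formula \cite{AB}. For slope stability, asymptotic Harder-Narasimhan measures of direct images were related to scalar equations on the total space by Finski \cite{Fin}, and when $X$ is a curve our theorem is close to his. On surfaces, functions like $h_\theta$ were studied by Lahoz-Rojas \cite{LR}. That Bergman approximation respects cone conditions, which we use in Lemma~\ref{berg}, was observed by J.~Liu \cite{JLiu} and Fu-Li-Zhang-Zhang \cite{FLZZ}.

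Section~\ref{sec:stab} collects what we need about stability conditions. Section~\ref{sec:red} contains the twisted convolution and the adiabatic limit, and Section~\ref{sec:morse} the Morse inequalities. Subsolutions are constructed in Section~\ref{sec:sub}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{wind} in Section~\ref{sec:wind}.

\section{Stability conditions and Harder-Narasimhan measures}\label{sec:stab}

The function $\theta\mapsto h_\theta(\mu)$ is Lipschitz with constant $|\mu|$, and
\begin{equation}\label{hint}
\int_\R h_\theta(\mu)\,d\theta=2|\mu|,\qquad h''+h=\mu+\mu(\cdot-\pi).
\end{equation}
Hence, for measures of bounded mass on a fixed compact interval, weak convergence is equivalent to uniform convergence of $h$.

Given a stability condition with central charge $Z$, put $W=-\overline Z$. A semistable object of phase $\phi$ has \emph{angle} $\vartheta=\pi(1-\phi)$, so that $W=|W|e^{i\vartheta}$. If $A,B$ are semistable and $\Hom(A,B)\neq0$, then $\vartheta(A)\geq\vartheta(B)$. The shift $[1]$ lowers angles by $\pi$. The \emph{angles} of an object $F$ are those of its Harder-Narasimhan factors $A_j$. We write
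\[
\mu(F)=\sum|W(A_j)|\delta_{\vartheta(A_j)},\qquad \mass(F)=|\mu(F)|,\qquad h_\theta(F)=h_\theta(\mu(F)).
\]
The objects with angles in $[\theta-\pi,\theta)$ form the heart $\cA_\theta$ of a t-structure, on which $\deg_\theta=\Im(e^{i\theta}\overline W)$ is additive and non-negative. If $H_\theta^q$ are its cohomology functors, then
\[
h_{\theta+q\pi}(F)=\deg_\theta H^q_\theta(F),\qquad \deg_\theta F=\sum_q(-1)^qh_{\theta+q\pi}(F).
\]
So $h_\theta$ is subadditive in exact triangles, and by \eqref{hint} so is the mass.

\begin{lem}\label{amp}
Let $\Psi$ be an exact functor between categories with stability conditions. Suppose that, for each Harder-Narasimhan factor $A$ of $F$, the angles of $\Psi A$ are within $\pi$ of $\vartheta(A)$, and $|W(\Psi A)-W(A)|\leq\kappa|W(A)|$. Then
\[
h_\theta(F)\leq h_\theta(\Psi F)+\kappa\mass(F).
\]
\end{lem}

\begin{proof}
Truncate with respect to $\cA_\theta$ and put $F_0=H^0_\theta(F)$. By hypothesis $\Psi\tau^{\geq1}F$ lies in degrees $\geq0$, and $\Psi\tau^{\leq-1}F$ in degrees $\leq0$. Thus $H^0_\theta(\Psi\tau^{\leq0}F)$ injects into $H^0_\theta(\Psi F)$ and surjects onto $H^0_\theta(\Psi F_0)$. Since $\Psi F_0$ lies in degrees $-1,0,1$,
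\[
h_\theta(\Psi F)\geq h_\theta(\Psi F_0)\geq\deg_\theta\Psi F_0\geq h_\theta(F)-\kappa\mass(F).\qedhere
\]
\end{proof}

Let $T=\C/\Z[i]$. We identify a matrix $b$ with the form $\frac i2\sum b_{jl}dz_j\wedge d\bar z_l$ on $T^N$. Hermitian matrices with entries in $\Z[i]$ are first Chern classes of line bundles. Let $D_j$ be the class of a fiber of the $j$-th projection, $D=\sum D_j$ and $D_J=\prod_{j\in J}D_j$. The quotient by $G_N=(\Z/2)^N\rtimes S_N$ is a finite flat map $\varpi_N:T^N\to\PP^N$ with $\varpi_N^*\cO(1)\equiv2D$. Functors are derived. We use the following known facts.

\smallskip
\noindent(F1) For any numerical stability condition on $T^N$, the skyscraper sheaves are stable of a common angle \cite{FLZ}, and $\Pic^0$ acts trivially \cite[Theorem 3.5.1]{Pol}. The stability condition is determined by that angle and its central charge \cite[Theorem 1.1]{LMPSZ}.

\smallskip
\noindent(F2) For $\ba\in\R^N_{>0}$ there is a continuous family $\sigma_\ba$ of stability conditions, with points of angle $0$ and
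\[
W(F)=\int e^{i\sum a_jD_j}\ch(F),
\]
having the support property for the numbers $\int D_J\ch(F)$. For an isogeny $u=(m_1,\dots,m_N)$, the functor $u_*$ takes $\sigma_{(m_j^2a_j)}$-semistable objects to $\sigma_\ba$-semistable objects, preserving $W$ and the angle. We write $\sigma_a$ when all $a_j=a$.

Existence for $\ba=(1,\dots,1)$ is \cite{YLiu}, \cite[Theorem 4.5]{LMPSZ}. The rest follows as in \cite[Section 5]{Li}. Stability conditions can be transported along $u_*$ and $u^*$, these rescalings bring any $\ba$ arbitrarily close to $(1,\dots,1)$, and there Bridgeland's deformation theorem and (F1) apply. The same rescaling gives two uniform statements. First, for semistable $A$,
\begin{equation}\label{supp}
\sum_J\Big(\prod_{j\in J}a_j\Big)\Big|\int D_J\ch(A)\Big|\leq C|W(A)|
\end{equation}
with $C$ independent of $\ba$. Second, as $\min a_j\to\infty$, a bounded change of $\ba$, or a twist by a fixed external product of line bundles, moves all angles by $o(1)$.

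\smallskip
\noindent(F3) The object $\varpi_N^*\varpi_{N*}F$ has a filtration with $|G_N|$ factors $w^*F\otimes L_w$, where $w\in G_N$ and the $L_w$ are fixed external products of line bundles. For $\iota:X\hookrightarrow\PP^N$ and $k\gg0$, the Harder-Narasimhan filtration of $F$ for $\sigma_k^X$ is carried by $\varpi_N^*\iota_*$ to that for $\sigma_{2k}$, and $W$ is multiplied by $|G_N|$ \cite{Li}, \cite[Section 2]{CF}.

\smallskip
\noindent(F4) Since points are stable of angle $0$, sheaves on $T^N$ have angles in $[0,N\pi]$; see \cite[Lemma 10.1]{BrK3}, \cite[Section 2]{CF}.

\smallskip
\noindent(F5) If $\ba$ and $\cot\theta$ are rational, then $\cA_\theta$ is noetherian, and the constant family of t-structures of Abramovich-Polishchuk \cite{AP} gives the following. Let $S$ be a smooth connected curve and $\mathcal F\in D^b(T^N\times S)$. There is a bounded t-structure on $D^b(T^N\times S)$ such that all but finitely many fibers of each cohomology object of $\mathcal F$ lie in $\cA_\theta$. If one fiber of $\mathcal F$ lies in $\cA_\theta$, then all but finitely many do.

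\begin{lem}\label{exact}
Let $\jmath:T^{N-1}\times\{c\}\hookrightarrow T^N$, and let $\Lambda$ be $\jmath_*$ followed by an autoequivalence. Equip both tori with stability conditions as in {\rm(F2)}. Suppose that $W\circ\Lambda=\rho e^{i\gamma}W$ with $\rho>0$, and that $\Lambda\cO_x$ has angle $\gamma$. Then $\Lambda$ preserves semistability and adds $\gamma$ to angles.
\end{lem}

Note that $\Lambda\cO_x$ is stable by (F1).

\begin{proof}
Transport the stability condition on $T^N$ by the autoequivalence, so that $\Lambda=\jmath_*$. We argue as in \cite[Lemma 2.3]{Li}. Let $A$ be semistable, and let $G$ be the factor of $\jmath_*\jmath^*A$ of largest angle. Then $G$ is supported on the fiber \cite[Proposition 3.1]{LMPSZ}, so $G(D_N)\cong G$. The triangle $A\to\jmath_*\jmath^*A\to A(-D_N)[1]$ shows that $\Hom(A,G)$ or $\Hom(A[1],G)$ is non-zero. Hence $\vartheta(G)\leq\vartheta(A)$. This is the hypothesis of \cite[Corollary 2.2.2]{Pol}, by which the objects with semistable image under $\jmath_*$ define a stability condition on $T^{N-1}$. By (F1) it is the given one, rotated by $\gamma$.
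\end{proof}

\section{Twisted convolution and the adiabatic limit}\label{sec:red}

We give two ways of lowering the dimension of $T^N$. The first reduces $h_\theta$ to sheaf cohomology, and the second collapses the fibers of $p$.

\subsection{Twisted convolution}
For $c\in\R$ let $B_c$ be the Hermitian matrix, of any size, with entries $-c$ on the diagonal, $-c+i$ above it and $-c-i$ below it. Its principal submatrices have the same form.

\begin{prop}\label{conv}
Let $\theta\in(0,\pi)$ with $c=\cot\theta$ rational, and let $a_0>0$ be an integer with $a_0c\in\Z$. There is a line bundle $\mathcal N$ on $T^N$ of class $a_0B_c$ with the following property. If $a$ is a positive multiple of $a_0$, and $w^*F\cong F$ for all sign changes $w$, then for $\sigma_a$ and all $q\in\Z$,
\[
h_{\theta+q\pi}(F)\leq\sin\theta\cdot\dim H^q(T^N,F\otimes\mathcal N^{a/a_0}).
\]
\end{prop}

\begin{proof}
Let $N\geq2$, and let $s:T^N\to T^{N-1}$ add the last two coordinates. Let $\mathcal P$ be a symmetric line bundle on the last two factors, of class $b=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. Put
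\[
\Psi F=s_*(F\otimes\mathcal P^a),\qquad\Lambda G=s^*G\otimes\mathcal P^{-a}.
\]
The left and right adjoints of $\Psi$ are $\Lambda$ and $\Lambda[1]$.

On the last two factors, $iD-b=\left(\begin{smallmatrix}i&-i\\i&i\end{smallmatrix}\right)$ has determinant $-2$, and has integral $2i$ on a fiber of $s$. Hence $s_*e^{a(iD-b)}=2ia\,e^{iaD}$, that is, $W\circ\Lambda=2iaW$. In coordinates where $s$ is a projection, $s^*$ is $\jmath_*$ followed by a Fourier-Mukai transform. The object $\Lambda\cO_x$ is a line bundle on an elliptic curve. For $y$ on this curve there are non-zero maps $\cO_y[-1]\to\Lambda\cO_x\to\cO_y$. So its angle lies in $[0,\pi]$, and must be $\frac\pi2$. By Lemma~\ref{exact}, $\Lambda$ adds $\frac\pi2$ to angles. By the two adjunctions, $\Psi$ moves angles by at most $\frac\pi2$.

Next, $b+is^*D=iD+\xi$, where $\xi$ is a multiple of $dz_{N-1}\wedge d\bar z_N$. Since $\xi^2=0$,
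\[
W(\Psi A)=W(A)+a\int\xi\,e^{iaD}\ch(A).
\]
The last integral is odd under $z_N\mapsto-z_N$. It therefore vanishes for the Harder-Narasimhan factors of $F$, which are invariant under sign changes. Lemma~\ref{amp} gives $h_{\theta+q\pi}(F)\leq h_{\theta+q\pi}(\Psi F)$.

Since $\mathcal P$ is symmetric, $\Psi F$ is again invariant, and we may iterate. We arrive at the object $G=\Sigma_*(F\otimes\mathcal M^a)$ on $T$, where $\Sigma$ is the sum of all coordinates and $\mathcal M$ has class $B_0$. On $T$ we have $\deg_\theta=\sin\theta\,(\deg-ac\,{\rm rk})$, and $G$ is a sum of shifted semistable sheaves. By Riemann-Roch, $h_{\theta+q\pi}(G)\leq\sin\theta\dim H^q(G\otimes M)$ for any line bundle $M$ of degree $-ac$. Take $\mathcal N=\mathcal M^{a_0}\otimes\Sigma^*M_0$ with $\deg M_0=-a_0c$.
\end{proof}

\begin{lem}\label{det}
Let $\lambda={\rm diag}(\lambda_1,\dots,\lambda_d)$, $Q=\sum\arccot\lambda_j$ and $c=\cot\theta$, with $\theta\in(0,\pi)$. Then
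\[
\sin\theta\,\det(\lambda+B_c)=\sin(\theta-Q)\prod|\lambda_j+i|.
\]
The matrix $\lambda+B_c$ is invertible with exactly $q$ negative eigenvalues if and only if $\theta+(q-1)\pi<Q<\theta+q\pi$.
\end{lem}

\begin{proof}
A matrix with diagonal $x_j$, entries $u$ above it and $v$ below it has determinant $\big(u\prod(x_j-v)-v\prod(x_j-u)\big)/(u-v)$. Here this is $\Im\big((i-c)\prod(\lambda_j+i)\big)$, which gives the formula. Now replace $\lambda$ by $\lambda+t$, and let $t$ decrease from $+\infty$ to $-\infty$. Then $Q$ increases from $0$ to $d\pi$. The determinant, a polynomial of degree $d$ in $t$, vanishes at the $d$ distinct points where $Q\in\theta+\pi\Z$. So exactly one eigenvalue becomes negative at each of them.
\end{proof}

\subsection{Collapsing a factor}
Let $\pr:T^N\to T^{N-1}$ forget the last coordinate, and write $F_c=\jmath^*F$. We use $\sigma_\ba$ on $T^N$ and $\sigma_{(a_1,\dots,a_{N-1})}$ on $T^{N-1}$.

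\begin{prop}\label{collapse}
Let $F\in D^b(T^N)$ and $c\in T$.
\begin{enumerate}
\item We have $h_\theta(F)\leq h_\theta(\pr_*F)+a_Nh_{\theta-\pi/2}(F_c)$. Consequently $\mass(F)\leq\mass(\pr_*F)+a_N\mass(F_c)$.
\item If $\ba$ is rational, then $\mass(\pr_*(F\otimes P))\leq\mass(F)$ for all but countably many $P\in\Pic^0(T)$, pulled back from the last factor.
\end{enumerate}
\end{prop}

\begin{proof}
As in the proof of Proposition~\ref{conv}, Lemma~\ref{exact} shows that $\jmath_*$ preserves angles and that $\pr^*$ adds $\frac\pi2$. Let $A$ be semistable of angle $\vartheta$. By adjunction, $A_c$ has angles in $[\vartheta-\pi,\vartheta]$, and $\pr_*A$ has angles in $[\vartheta-\frac\pi2,\vartheta+\frac\pi2]$. Also
\[
W(A)=W(\pr_*A)+ia_NW(A_c).
\]
Part (1) is now Lemma~\ref{amp} for $F\mapsto(\pr_*F,F_c)$, where the stability condition on the second copy of $D^b(T^{N-1})$ is rotated by $\frac\pi2$ and scaled by $a_N$.

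For (2), let $m(t)$ be the mass of $F$ when $a_N$ is replaced by $t>0$. We claim that $m$ is non-decreasing. For semistable $A$, the bound on the angles of $A_c$ gives
\[
\partial_t\log|W(A)|=-\Im\big(W(A_c)/W(A)\big)\geq0.
\]
The stable factors $A_j$ of $F$ at $t_0$ remain stable for $t$ near $t_0$. So $m(t)\leq\sum|W_t(A_j)|$, with equality at $t_0$. Thus the continuous function $m$ has non-negative lower left Dini derivative everywhere, which proves the claim.

It remains to find the limit of $m(t)$ as $t\to0$. Let $\Phi$ be the Fourier-Mukai transform in the last factor, so that the fiber of $\Phi F$ at $P$ is $\pr_*(F\otimes P)$. Fix $\theta$ with rational cotangent, and apply (F5) to $\Phi F$. We obtain a filtration of $F$ with factors $F^q[-q]$, in increasing order of $q$, such that $\pr_*(F^q\otimes P)\in\cA_\theta$ for all but finitely many $P$. By (1) and (F1), $h_{\theta+j\pi}(F^q)=O(t)$ for $j\neq0$. The long exact sequences then give
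\[
h_\theta(F)=\deg_\theta F^0+O(t)=h_\theta(\pr_*(F\otimes P))+O(t).
\]
Outside a countable set of $P$ this holds for a dense set of $\theta$. The masses and angles are bounded, so \eqref{hint} yields $m(t)\to\mass(\pr_*(F\otimes P))$.
\end{proof}

\begin{cor}\label{growth}
Let $f:Z\to T^N$ be a morphism from a projective scheme, $G$ a coherent sheaf on $Z$ and $M$ a line bundle on $Z$. If all $a_j\leq2k$, then $\mass(f_*(G\otimes M^k))\leq Ck^{\dim G}$, with $C$ independent of $k\geq1$ and $\ba$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{collapse}(1) to each factor in turn, at general points. The mass is at most $\sum_J(2k)^{|J|}\dim H^*(G_J\otimes M^k)$, where $G_J$ is the restriction of $G$ to a general fiber of the coordinates in $J$. Each $G_J$ is zero or has dimension at most $\dim G-|J|$.
\end{proof}

Fix a very ample class $H'$ on $Y$, and embed $Y\subset\PP^N\times\PP^M$ by $p^*H$ and $H'$. Put
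\[
R=N+M,\qquad\Pi=\varpi_N\times\varpi_M:T^R\to\PP^N\times\PP^M.
\]
From now on $\eps=\ell^{-2}$ with $\ell$ a positive integer, and $H_\eps=p^*H+\eps H'$. Let $\sigma_{k,\eps}$ be $\sigma_\ba$ with $a_j=2k$ for $j\leq N$ and $a_j=2\eps k$ for $j>N$. Regard $F\in D^b(Y)$ as an object on $\PP^N\times\PP^M$, and define, using $\sigma_{k,\eps}$,
\[
\mu_{k,\eps}(F)=\frac{\mu(\Pi^*F)}{k^d\deg\Pi},\qquad\mu_{k,\eps}=\mu_{k,\eps}(L^k).
\]
By (F3), (F4) and Corollary~\ref{growth}, the measures $\mu_k$ and $\mu_{k,\eps}$ have uniformly bounded mass and support.

\begin{prop}\label{adiab}
There is a constant $C$, independent of $\eps$, such that
\[
\limsup_{k\to\infty}\ \sup_\theta|h_\theta(\mu_k)-h_\theta(\mu_{k,\eps})|\leq C\sqrt\eps.
\]
\end{prop}

\begin{proof}
Let $r:T^R\to T^N$ be the projection. Apply Proposition~\ref{collapse}(2) to the last $M$ factors in turn. We find $P\in\Pic^0(T^M)$, the same for the countably many pairs $(k,\eps)$, such that $G_k=r_*(\Pi^*L^k\otimes P)$ satisfies
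\[
\mass(G_k)\leq\mass(\Pi^*L^k).
\]
Proposition~\ref{collapse}(1), applied to the same factors at general points, and Corollary~\ref{growth} give
\[
h_\theta(\Pi^*L^k)\leq h_\theta(G_k)+C\sum_{j\geq1}(\eps k)^jk^{d-j}\leq h_\theta(G_k)+C\eps k^d,
\]
the sum being finite.

By base change, $G_k=\varpi_N^*\iota_*p_*(L^k\otimes\mathcal V)$, where $\mathcal V$ is the restriction to $Y$ of the vector bundle $\varpi_{M*}P$. Both $\mathcal V$ and $\cO^{\oplus|G_M|}$ contain $\cO(-mH')^{\oplus|G_M|}$ for large $m$, with quotients of dimension less than $d$. By Corollary~\ref{growth} and (F3),
\[
h_\theta(G_k)=k^d\deg\Pi\cdot h_\theta(\mu_k)+O(k^{d-1}).
\]
So $v(\theta)=h_\theta(\mu_k)-h_\theta(\mu_{k,\eps})$ satisfies $v\geq-C\eps-o(1)$ and $\int v\leq o(1)$. It is uniformly Lipschitz and supported in a fixed interval. Hence $\sup|v|\leq C\sqrt\eps+o(1)$.
\end{proof}

\section{Morse inequalities}\label{sec:morse}

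In this section and the next we fix $\eps$ and a K\"ahler form $\eta\in c_1(H_\eps)$ on $Y$. For a real $(1,1)$ form $\beta$, we let $Q_\eta(\beta)$ be the sum of the arccotangents of its $d$ eigenvalues with respect to $\eta$. We put $\Omega_\eta(\beta)=(\beta+i\eta)^d/d!$ and $\mu_{\beta,\eta}=Q_\eta(\beta)_*|\Omega_\eta(\beta)|$.

Let $\nu:Y'\to Y$ be a birational morphism of projective manifolds, which is an isomorphism over a dense Zariski open set $U\subset Y$. Let $\Delta$ be a divisor on $Y'$, let $m\geq1$, and let $\beta$ be a smooth closed form in the class $\nu^*L-\Delta/m$. We compute $\mu_{\beta,\eta}$ over $U$, and put
\[
A_k=\nu^*L^k(-\lceil k/m\rceil\Delta),\qquad F_k=\nu_*A_k.
\]

\begin{prop}\label{morse}
For all $\theta\in\R$, $\ \limsup_kh_\theta(\mu_{k,\eps}(F_k))\leq h_\theta(\mu_{\beta,\eta})$.
\end{prop}

We first construct maps which diagonalize $\beta$. Write $\varpi=\varpi_R$. Let $e=j^2\ell^2$ with $j$ an integer. A \emph{map of degree $e$} will mean a morphism $g:\PP^N\times\PP^M\to\PP^R$ with $g^*\cO(1)=\cO(e,\eps e)$.

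\begin{lem}\label{frame}
Let $K\subset U$ be compact and $\delta>0$. For large $e$ there are a map $g$ of degree $e$ and a compact set $K'\subset K$ with ${\rm vol}(K\setminus K')<\delta$, such that:
\begin{enumerate}
\item $g\circ\nu$ is transverse to $\varpi$;
\item for $y\in K'$, the map $\varpi$ is \'etale over $g(y)$, and for each local lift $\tilde g$ of $g|_Y$ to $T^R$ there is an $\eta$-orthonormal basis of $T_yY$ in which $\beta$, $\frac2e\tilde g^*D$ and $\frac2e\tilde g^*B_c$ are within $\delta$ of a diagonal matrix, the identity and $B_c$, respectively.
\end{enumerate}
Here $c$ is any fixed real number.
\end{lem}

\begin{proof}
Fix a general $b\in T^{R-d}$. The map $\zeta\mapsto\varpi(\zeta,b)$, $\zeta\in\C^d$, is given by theta functions $\tau_0,\dots,\tau_R$ for which $\sum|\tau_l|^2e^{-2\pi|\zeta|^2}$ is positive and periodic.

Let $\rho$ be large, and let $e\to\infty$ with $\rho$ fixed. Using finitely many fixed charts, cover $K$, up to volume $\delta/4$, by disjoint cubes in $U$ of side $\rho/\sqrt e$. In each cube choose linear coordinates $z$ in which, at the center, $\eta$ is the identity and $\beta$ is diagonal. Give $eH_\eps$ a metric of curvature $e\eta$. It has a holomorphic frame on the cube with squared norm $\exp(-\pi e|z|^2+O(e|z|^3))$. Put $\zeta=\sqrt{e/2}\,z$. In this frame the $\tau_l(\zeta)$ are uniformly bounded sections.

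Cut them off within distance $1/\sqrt e$ of the boundary, and sum over the cubes. We get smooth sections $s_l$ with $\|\dbar s_l\|_{L^2}^2\leq Ce/\rho$. H\"ormander's estimate gives $v_l$ such that $s_l-v_l$ is holomorphic and $\|v_l\|^2_{L^2}\leq C/\rho$. The constant $C$ is independent of $\rho$ once $e$ is large.

Fix $\kappa>0$ so small that the points where $(\zeta,b)$ is within $\kappa$ of the ramification divisor of $\varpi$ have volume less than $\delta/4$. By periodicity, $\kappa$ can be taken independent of $\rho$ and $e$. Discard these points. By Chebyshev's inequality, outside a further set of volume $O(\rho^{-1/2})$, the cutoff equals $1$ on the unit $\zeta$-ball about the point, and the mean of $\sum|v_l|^2$ on this ball is at most $\rho^{-1/2}$. At the remaining points, the Cauchy estimates show that $g=[s_0-v_0:\dots:s_R-v_R]$ is $O(\rho^{-1/4})$-close to $\varpi(\zeta,b)$ in $C^1$ with respect to $\zeta$. Each lift of $g$ is therefore $C^1$-close to $w(\zeta,b)$ for some $w\in G_R$. For large $\rho$ this gives (2), after permuting the basis and changing signs.

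For large $e$ the sections extend to $\PP^N\times\PP^M$. There are $R+1$ of them, so after a small general perturbation they have no common zero. Composing with a general element of ${\rm PGL}_{R+1}$ near the identity gives (1), by Kleiman's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{morse}]
By Corollary~\ref{growth} the masses are bounded. So it suffices to bound $h_{\theta+q\pi}$ for $q\in\Z$ and $\theta\in(0,\pi)$ with $c=\cot\theta$ rational. Fix $e$ and a map $g_1$ as in Lemma~\ref{frame}. Let $a=a(k)$ be the largest multiple of $a_0$ not exceeding $2k/e$. For a map $g$ of degree $e$, consider
\[
\Psi_g=\varpi^*g_*\Pi_*:(D^b(T^R),\sigma_{k,\eps})\longrightarrow(D^b(T^R),\sigma_a).
\]

Let $u$ be multiplication by $j\ell$ on $T^N$ and by $j$ on $T^M$. There is a map $g_0$ of degree $e$ with $g_0\Pi=\varpi u$, and then $\Psi_{g_0}=\varpi^*\varpi_*u_*$. By (F2), \eqref{supp} and (F3), as $k\to\infty$ the functor $\Psi_{g_0}$ moves angles by $o(1)$, and
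\begin{equation}\label{charge}
W(\Psi_{g_0}A)=|G_R|(1+o(1))W(A),
\end{equation}
uniformly for semistable $A$. In particular, for large $k$, $\Psi_{g_0}A$ lies in a heart $\cA_{\theta'}$ with $\cot\theta'$ rational and $\theta'-\pi<\vartheta(A)<\theta'$.

Join the sections defining $g_0$ and $g_1$ by a line. This gives a family $g_t$ over a Zariski open subset of $\C$. By (F5), $\Psi_{g_t}A\in\cA_{\theta'}$ for all but finitely many $t$, and \eqref{charge} is independent of $t$. The objects $\Pi^*F_k$ have countably many Harder-Narasimhan factors altogether. So we can choose $g=g_t$ which is good for all of them, and so close to $g_1$ that Lemma~\ref{frame} holds for $g$ with $2\delta$ in place of $\delta$. Lemma~\ref{amp} and Proposition~\ref{conv} give
\[
|G_R|\,h_{\theta+q\pi}(\Pi^*F_k)\leq\sin\theta\cdot\dim H^q(\Psi_g\Pi^*F_k\otimes\mathcal N^{a/a_0})+o(k^d).
\]

Let $\widetilde Y=Y'\times_{\PP^R}T^R$, which is smooth, and let $\tilde g:\widetilde Y\to T^R$ be the projection. By flat base change, the group on the right is
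\[
H^q\big(\widetilde Y,\ A_k\otimes\Pi_*\cO\otimes\tilde g^*\mathcal N^{a/a_0}\big).
\]
We apply Demailly's inequality \cite{Dem85}. For a line bundle $M$ with curvature form $\xi$ on a compact $d$-fold, and a vector bundle $\mathcal V$, it states that
\[
\dim H^q(M^k\otimes\mathcal V)\leq{\rm rk}\,\mathcal V\,\frac{k^d}{d!}\int_{\{{\rm ind}\,\xi=q\}}|\xi^d|+o(k^d).
\]
Using it on each residue class of $k$ modulo a sufficiently divisible integer, we get
\[
\limsup_kh_{\theta+q\pi}(\mu_{k,\eps}(F_k))\leq\frac{\sin\theta}{|G_R|\,d!}\int_{\widetilde Y\cap\{{\rm ind}\,\xi=q\}}|\xi^d|,\qquad\xi=\beta+\tfrac2e\tilde g^*B_c.
\]

The integrand is a continuous function of $\xi$. By Lemmas~\ref{frame} and~\ref{det}, the part of the right hand side lying over $K'$ is at most $h_{\theta+q\pi}(\mu_{\beta,\eta})+o(1)$ as $\delta\to0$. For the remainder, fix a K\"ahler form $\hat\eta$ on $Y'$. Then $|\xi^d|\leq C(\hat\eta+\frac2e\tilde g^*D)^d$, with $C$ independent of $K$, $\delta$ and $e$. For cohomological reasons the last volume form has total integral $|G_R|\int_{Y'}(\hat\eta+\nu^*\eta)^d$. By Lemma~\ref{frame}, its integral over the preimage of $K'$ is $|G_R|\int_K(\hat\eta+\eta)^d+o(1)$. So the remainder tends to zero when we let $\delta\to0$ and then let $K$ exhaust $U$.
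\end{proof}

\section{Construction of subsolutions}\label{sec:sub}

We now work towards the reverse inequality. In this section $Q=Q_\eta$, $\Omega=\Omega_\eta$ and $dd^c=\frac i{2\pi}\partial\dbar$. For $\theta\in(0,\pi)$ put
\[
G_\theta(\alpha)=\Im\big(e^{i\theta}\overline{\Omega(\alpha)}\big)=\sin(\theta-Q)|\Omega|.
\]
If $Q(\alpha)<\pi$, then $h_\theta(\mu_{\alpha,\eta})=\int_YG_\theta^+(\alpha)$, where $G^+$ is the positive part. The set $\{Q\leq\theta\}$ of Hermitian matrices is convex (\cite{Yuan}, \cite[Lemma 3.1]{CY}). On this set $G_\theta$ is non-negative, and it is increasing in each eigenvalue.

For forms in $c_1(L)$ with $Q<\pi$, we write $\alpha'\prec\alpha$ if $\max Q(\alpha')\leq\max Q(\alpha)$ and $\int G_\theta^+(\alpha')\leq\int G_\theta^+(\alpha)$ for all $\theta\in(0,\pi)$. Fix $\alpha\in c_1(L)$ with $\Theta=\max Q(\alpha)<\pi$, and fix $\theta\in(0,\pi)$.

\subsection{A degenerating flow}
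For small $\delta>0$ consider
\begin{equation}\label{flow}
\dot\varphi=f(Q(\alpha_t)),\qquad f(x)=\delta\big(1-e^{(x-\theta)/\delta}\big),\qquad\alpha_t=\alpha+dd^c\varphi_t,\quad\varphi_0=0.
\end{equation}
This flow barely moves where $Q<\theta$. It is a variant of the flows in \cite{JY,FYZ}, and the estimate below follows the usual one for the $J$-flow.

\begin{lem}
For small $\delta$ the flow \eqref{flow} exists for all time, and $Q(\alpha_t)\leq\Theta$.
\end{lem}

\begin{proof}
The maximum principle for $\dot\varphi$ keeps $Q$ between its initial extremes. Choose $\gamma>0$ with $\Theta+d\gamma<\pi$, and put $C_0=\cot\gamma$. Then $\chi=\alpha_t+C_0\eta$ is uniformly positive. Work in normal coordinates in which $\alpha_t$ is diagonal, with eigenvalues $\lambda_j=\cot q_j$. We claim that, for small $\delta$ and every complex matrix $\xi$,
\begin{equation}\label{third}
\sum_{j,l}\frac{(\lambda_j+\lambda_l)|\xi_{jl}|^2}{(1+\lambda_j^2)(1+\lambda_l^2)}+\frac1\delta\Big|\sum_j\frac{\xi_{jj}}{1+\lambda_j^2}\Big|^2\geq\sum_{j,l}\frac{|\xi_{jl}|^2}{(1+\lambda_j^2)(\lambda_l+C_0)}.
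\end{equation}
The terms with $j\neq l$ compare individually, because
\[
(\lambda_j+\lambda_l)(\lambda_l+C_0)-(1+\lambda_l^2)=(\lambda_j+\lambda_l)\big(\cot(q_j+q_l)+C_0\big)>0.
\]
With $y_j=\xi_{jj}/(1+\lambda_j^2)$, the remaining terms require
\[
\sum\big(\cot q_j+\cot(q_j+\gamma)\big)|y_j|^2+\delta^{-1}\Big|\sum y_j\Big|^2\geq0.
\]
For positive angles $x_j$ with sum less than $\pi$ we have $\sum\cot x_j|y_j|^2\geq\cot(\sum x_j)|\sum y_j|^2$. Indeed, for two angles the difference is a form with positive diagonal and determinant $1$, and the general case follows by induction. So \eqref{third} holds once $\delta^{-1}\geq-2\cot(\Theta+d\gamma)$.

The linearized operator is $\mathcal L=|f'|\sum(1+\lambda_j^2)^{-1}\nabla_j\nabla_{\bar j}$, up to a constant factor which we absorb into $t$. Its coefficients are bounded for fixed $\delta$. Differentiate \eqref{flow} twice, commute derivatives, and use $f''/f'=\delta^{-1}$ and \eqref{third} with $\xi_{jl}=\nabla_r\chi_{j\bar l}$. We obtain
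\[
(\partial_t-\mathcal L)\tr\chi\leq C\tr\chi-|f'|\sum_{r,j,l}\frac{|\nabla_r\chi_{j\bar l}|^2}{(1+\lambda_j^2)\chi_{l\bar l}}.
\]
Since $\chi$ is closed, $|\nabla_j\tr\chi|^2\leq\tr\chi\sum_l|\nabla_l\chi_{j\bar l}|^2/\chi_{l\bar l}$. Hence $(\partial_t-\mathcal L)\log\tr\chi\leq C$, and $\alpha_t$ is bounded on finite time intervals. There the equation is uniformly parabolic, and it is concave by \eqref{third}. The complex Evans-Krylov estimate \cite{Chu} and Schauder theory complete the proof.
\end{proof}

Call a quasi-plurisubharmonic function $\psi$ a \emph{weak subsolution} if it is an $L^1$ limit of smooth functions $\varphi_j$ with $Q(\alpha+dd^c\varphi_j+r_j\eta)\leq\theta$, where the $r_j\geq0$ are continuous and tend to zero in $L^1$.

\begin{prop}\label{contact}
Let $I=\inf_{\alpha'\prec\alpha}\int_YG^+_\theta(\alpha')$. If $I>0$, there is a weak subsolution $\psi\leq0$ with
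\[
I\leq\int_{\{\psi=0\}}G_\theta^+(\alpha).
\]
\end{prop}

\begin{proof}
Let $\rho$ be a smooth probability density with compact support in $(0,\pi)$. Put
\[
b(x)=\int_x^\pi\rho(s)e^{is}ds,\qquad v(x)=\int_\theta^xf'(s)b(s)\,ds.
\]
Along the flow, consider the volume form $S=\int\rho(s)G_s^+(\alpha_t)\,ds=\Im(b(Q)\overline\Omega)$. Let $\Omega'=(\alpha_t+i\eta)^{d-1}/(d-1)!$. Since $b'(Q)\overline\Omega$ is real,
\begin{align*}
\partial_tS&=dd^cf(Q)\wedge\Im(b(Q)\overline{\Omega'})\\
&=\Im\big(dd^cv(Q)\wedge\overline{\Omega'}\big)+\rho(Q)f'(Q)\,dQ\wedge d^cQ\wedge\Im(e^{iQ}\overline{\Omega'}).
\end{align*}
The form $\Im(e^{iQ}\overline{\Omega'})$ is positive, its coefficients being $\sin q_j\prod_{l\neq j}|\lambda_l+i|$. As $f'<0$, we conclude that
\begin{equation}\label{entropy}
\partial_tS\leq\Im\big(dd^cv(Q)\wedge\overline{\Omega'}\big).
\end{equation}
Integrating over $Y$ shows that $\alpha_t\prec\alpha$.

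Now let $\rho$ be supported in $(0,\theta)$. Then $|v|\leq\delta$, and $S=0$ wherever $\dot\varphi<0$. Let $w\geq0$ be a smooth function on $Y\times[0,1]$. Suppose that $\dot wS\leq0$, and that $\pm dd^cw\leq\tau_t$ for closed positive forms $\tau_t$ in a fixed class. Multiply \eqref{entropy} by $w$ and integrate by parts. Since $|\lambda_j+i|\leq C(\lambda_j+C_0)$,
\[
\frac d{dt}\int_YwS\leq C\delta\int_Y\tau_t\wedge(\alpha_t+C_0\eta)^{d-1}\leq C'\delta,
\]
with $C'$ independent of $\delta$ and $\rho$. This applies to any fixed smooth $w\geq0$ on $Y$. It also applies to $w=1-e^{\varphi_t-\delta}$. Indeed, $\varphi_t\leq\delta$ and $dd^c\varphi_t\geq-C\eta$, so we can take $\tau_t=dd^ce^{\varphi_t-\delta}+2C\eta$. Letting $\rho$ concentrate at $\theta$, we find for $t\in[0,1]$ that
\begin{equation}\label{local}
\int wG_\theta^+(\alpha_t)\leq\int wG_\theta^+(\alpha)+C_w\delta,\qquad\int(1-e^{\varphi_t-\delta})G_\theta^+(\alpha_t)\leq C\delta.
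\end{equation}

Since $\int G_\theta^+(\alpha_t)\geq I>0$, the second inequality forces $\sup\varphi_t\geq-1$ for small $\delta$. So the $\varphi_t$ lie in a compact subset of $L^1$. In particular,
\[
\int_0^1\!\!\int_Y\delta e^{(Q-\theta)/\delta}\eta^d\,dt=\int_Y(\delta-\varphi_1)\eta^d\leq C.
\]
By Jensen's inequality there are times $t_\delta$ at which $(Q-\theta)_+\to0$ in $L^1$ as $\delta\to0$. While $Q\in[\theta,\Theta]$, adding a multiple of $\eta$ decreases $Q$ at a rate $\sum\sin^2q_j$, which is bounded below. Thus $Q(\alpha_{t_\delta}+C(Q-\theta)_+\eta)\leq\theta$, and a subsequence of $\varphi_{t_\delta}$ converges to a weak subsolution $\psi\leq0$.

We may assume that $G_\theta^+(\alpha_{t_\delta})$ converges weakly. The limit has mass at least $I$, and it is at most $G_\theta^+(\alpha)$ by \eqref{local}. On a compact subset of the open set $\{\psi<0\}$, Hartogs' lemma bounds $\varphi_{t_\delta}$ above by a negative constant. By \eqref{local} again, the limit is carried by $\{\psi=0\}$.
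\end{proof}

\subsection{Analytic singularities}
We next make $\psi$ algebraic by Demailly's approximation \cite{Dem92}. For the following lemma, compare \cite{JLiu,FLZZ}.

\begin{lem}\label{berg}
Let $\cC$ be a closed set of positive Hermitian matrices, stable under adding semipositive matrices, such that $\cC^{-1}$ is convex. Let $u$ be a decreasing limit of smooth functions on a closed ball in $\C^d$, whose $dd^c$ lies in $\cC$. Let $K_m$ be the Bergman kernel of the ball on the diagonal, for the weight $e^{-mu}$. Then $\frac1mdd^c\log K_m\in\cC$ wherever $K_m>0$.
\end{lem}

\begin{proof}
The kernels of the approximants converge to $K_m$ in $C^\infty_{loc}$, so we may assume that $u$ is smooth. Fix $x$, and let $k_x$ be the reproducing kernel at $x$, normalized to have norm one. Write $\mathbb E$ for integration against the probability measure $|k_x|^2e^{-mu}$, and let $g=\partial\dbar\log K_m(x)$. Recall that $K_m(x)g(\xi,\bar\xi)$ is the supremum of $|\partial_\xi s(x)|^2$ over holomorphic $s$ of norm one which vanish at $x$.

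Let $l$ be a complex affine function vanishing at $x$. Testing with $lk_x$ gives $|dl|^2_g\leq\mathbb E|l|^2$. On the other hand, $\bar lk_x$ is orthogonal to all holomorphic functions. H\"ormander's estimate therefore gives $\mathbb E|l|^2\leq\mathbb E|dl|^2_{m\partial\dbar u}$. Hence
\[
\tfrac1mdd^c\log K_m(x)\geq\big(\mathbb E(dd^cu)^{-1}\big)^{-1}\in\cC.\qedhere
\]
\end{proof}

\begin{prop}\label{alg}
Let $\psi\leq0$ be a weak subsolution, $\theta'\in(\theta,\pi)$ and $\delta>0$. There are $\nu,\Delta,m,\beta$ as in Section~\ref{sec:morse}, with $\Delta$ effective, such that $Q(\beta)\leq\theta'$ on $U$ and
\[
\int_{Y'}G_{\theta'}(\beta)\geq\int_{\{\psi=0\}\cap\{Q(\alpha)<\theta\}}G_{\theta'}(\alpha)-\delta.
\]
\end{prop}

\begin{proof}
\emph{Local approximation.} Fix $\theta<\theta_1<\theta_2<\theta'$, choose $\gamma>0$ with $\theta'+d\gamma<\pi$, and put $C_0=\cot\gamma$. The set $\cC=\{\chi:Q(\chi-C_0)\leq\theta_1\}$ is convex and consists of uniformly positive matrices. Since
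\[
\cot(q+\gamma)=C_0-\frac{1+C_0^2}{\cot q+C_0},
\]
the set $\cC^{-1}=\{b>0:Q(C_0-(1+C_0^2)b)\leq\theta_1+d\gamma\}$ is also convex.

Take finitely many coordinate balls $B_j'\Subset B_j''\Subset B_j$, with the $B_j'$ covering $Y$. Choose them so small that replacing $\eta$ by the Euclidean metric changes $Q(\chi-C_0\eta)$ by less than $\min(\theta_1-\theta,\theta_2-\theta_1)$, for every $\chi$. Let $\rho_j$ be a potential of $\alpha+C_0\eta$ near $\overline{B_j}$. By convexity and the definition of a weak subsolution, the mollifications of $\rho_j+\psi$ have $dd^c$ in $\cC$. Let $K_{j,m}$ be the Bergman kernel of $B_j$ for the weight $e^{-m(\rho_j+\psi)}$, and put $\psi_{j,m}=\frac1m\log K_{j,m}-\rho_j$. By Lemma~\ref{berg}, $Q(\alpha+dd^c\psi_{j,m})\leq\theta_2$ where $\psi_{j,m}$ is finite.

\emph{Gluing.} On $\overline{B_j''}\cap\overline{B_l''}$ we have $\psi_{j,m}\leq\psi_{l,m}+C/m$. This is the usual localization of the Bergman kernel. The difference $\rho_j-\rho_l$ is pluriharmonic, so the extremal function for $B_j$ at $x$ can be transferred to the weight of $B_l$ on a ball of fixed radius about $x$. Cut it off, and solve $\dbar$ on $B_l$ with the additional weight $|z-x|^{-2d}e^{-|z|^2}$. This keeps the value at $x$, and multiplies the norm by at most a constant independent of $m$.

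Choose $\chi_j\in C_c^\infty(B_j'')$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $B_j'$. Let $\psi_m$ be the regularized maximum, with parameter $1/m$, of the functions $\psi_{j,m}+\chi_j/\sqrt m$ on the sets $B_j''$. For large $m$ the $j$-th function plays no role near $\partial B_j''$. So $\psi_m$ is smooth where it is finite, and
\begin{equation}\label{glue}
dd^c\psi_m\geq\sum_jt_j\,dd^c\psi_{j,m}-Cm^{-1/2}\eta,\qquad t_j\geq0,\quad\sum t_j=1.
\end{equation}
By convexity, $Q(\alpha+dd^c\psi_m)\leq\theta'$ for large $m$.

The Bergman spaces generate the multiplier ideal $\mathcal I(m\psi)$. Let $\nu$ be a log resolution of this ideal, with $\nu^{-1}\mathcal I(m\psi)=\cO(-\Delta)$. If $s$ is a local equation of $\Delta$, each $\nu^*K_{j,m}/|s|^2$ is smooth and positive. Therefore $\nu^*(\alpha+dd^c\psi_m)=\beta_m+[\Delta]/m$ with $\beta_m$ smooth.

\emph{The contact set.} Let $x\in B_j''$ be a Lebesgue density point of $\{\psi=0\}$ with $Q(\alpha(x))<\theta$. We claim that $dd^c\psi_{j,m}(x)\to0$. Put $z=x+\zeta/\sqrt m$. As functions of $\zeta$, the $m\psi$ are non-positive, uniformly quasi-plurisubharmonic, and tend to zero locally in measure. So $m\psi\to0$ in $L^1_{loc}$, and then $e^{-m\psi}\to1$ in $L^1_{loc}$ by \cite[Theorem 0.2]{DK}. After removing its pluriharmonic Taylor terms of order at most two, $m\rho_j$ converges to the positive Hermitian form $\Phi(\zeta)$ defined by $(\alpha+C_0\eta)(x)$.

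It follows that the rescaled kernels converge on the diagonal to the Bergman kernel of $(\C^d,e^{-\Phi})$. The upper bound comes from normal families. For the lower bound, cut off a polynomial at a large fixed radius, and correct it by H\"ormander's estimate; this is possible because the rescaled weights are uniformly strictly plurisubharmonic. By Vitali's theorem the convergence is $C^\infty_{loc}$, and the claim follows.

By \eqref{glue} and the monotonicity of $G_{\theta'}$, we have $\liminf G_{\theta'}(\beta_m)\geq G_{\theta'}(\alpha)$ almost everywhere on $\{\psi=0\}\cap\{Q(\alpha)<\theta\}$. Since $G_{\theta'}(\beta_m)\geq0$ everywhere, Fatou's lemma finishes the proof.
\end{proof}

\section{Mass and volume}\label{sec:proof}

We first combine the last two sections for fixed $\eps$.

\begin{prop}\label{fixed}
Let $\eta\in c_1(H_\eps)$ be K\"ahler, and let $\alpha\in c_1(L)$ have $Q_\eta(\alpha)<\pi$. Then $\mu_{k,\eps}$ converges weakly to a measure $\mu^\eps$, and there are forms $\alpha_j\prec\alpha$ with $\mu_{\alpha_j,\eta}\to\mu^\eps$.
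\end{prop}

\begin{proof}
Put $\underline h(\theta)=\liminf_kh_\theta(\mu_{k,\eps})$, which is a Lipschitz function. We claim that
\begin{equation}\label{reverse}
\inf_{\alpha'\prec\alpha}h_\theta(\mu_{\alpha',\eta})\leq\underline h(\theta),\qquad\theta\in(0,\pi).
\end{equation}
We may assume that the infimum $I$ is positive. For $\theta'\in(\theta,\pi)$, Propositions~\ref{contact} and~\ref{alg} give $\nu,\Delta,m,\beta$ with
\[
Q_\eta(\beta)\leq\theta',\qquad\int G_{\theta'}(\beta)\geq I-C(\theta'-\theta).
\]
Let $F_k$ be as in Section~\ref{sec:morse}. By Proposition~\ref{morse}, $h_{\theta'+q\pi}(\mu_{k,\eps}(F_k))\to0$ for $q\neq0$. Computing $\deg_{\theta'}$ by Riemann-Roch, we obtain
\[
h_{\theta'}(\mu_{k,\eps}(F_k))\to\int G_{\theta'}(\beta).
\]
The complex $F_k$ has cohomology sheaves in degrees $\geq0$, and $F_k\to L^k$ is injective in degree $0$. So the cone of this map has cohomology sheaves in degrees $\geq0$. By (F4) its pullback to $T^R$ has angles $\geq0$, and hence has no $H_{\theta'}^{-1}$. Thus $H^0_{\theta'}(\Pi^*F_k)$ is a subobject of $H^0_{\theta'}(\Pi^*L^k)$. It follows that $\underline h(\theta')\geq I-C(\theta'-\theta)$. Letting $\theta'\to\theta$ proves \eqref{reverse}.

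The right side of \eqref{reverse} does not depend on $\alpha$. Given a $\delta$-dense set $\theta_1,\dots,\theta_s$ in $(0,\pi)$, we can therefore choose successively $\alpha\succ\alpha_1\succ\dots\succ\alpha_s$ with $h_{\theta_l}(\mu_{\alpha_l,\eta})\leq\underline h(\theta_l)+\delta$. These forms have uniformly bounded $\int|\Omega_\eta|$, since they are bounded below by a fixed multiple of $\eta$. By the Lipschitz bounds and Proposition~\ref{morse},
\begin{equation}\label{squeeze}
\limsup_kh_\theta(\mu_{k,\eps})\leq h_\theta(\mu_{\alpha_s,\eta})\leq\underline h(\theta)+C\delta
\end{equation}
for $\theta\in[0,\pi]$. Outside $[0,2\pi]$ the middle term is zero, so \eqref{squeeze} holds there too. For $\theta\in[0,\pi]$, the difference $h_\theta-h_{\theta+\pi}$ equals the cohomological number $\int G_\theta(\alpha)$ for $\mu_{\alpha_s,\eta}$, and converges to the same number for $\mu_{k,\eps}$. Hence \eqref{squeeze} holds for all $\theta$. Now let $\delta\to0$.
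\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a K\"ahler form $\eta'\in c_1(H')$ and put $\eta_\eps=p^*\omega+\eps\eta'$. Let $\alpha$ be a Finsler metric. As $\eps\to0$, $d-n$ of its eigenvalues with respect to $\eta_\eps$ tend to $+\infty$, and the others tend to $\lambda_1,\dots,\lambda_n$, uniformly on $Y$. So $Q_{\eta_\eps}(\alpha)\to Q(\alpha)$ uniformly, and $\mu_{\alpha,\eta_\eps}\to\mu_\alpha$. Propositions~\ref{adiab} and~\ref{morse} give
\[
\limsup_kh_\theta(\mu_k)\leq h_\theta(\mu_{\alpha,\eta_\eps})+C\sqrt\eps.
\]
Let $\eps\to0$, and then integrate in $\theta$. This proves (1).

Suppose now that $Q(\alpha_0)<\Theta<\pi$ for a Finsler metric $\alpha_0$. Then $Q_{\eta_\eps}(\alpha_0)\leq\Theta$ for small $\eps$, so Proposition~\ref{fixed} applies. By Proposition~\ref{adiab} the functions $h_\theta(\mu_k)$ are uniformly Cauchy. Hence $\mu_k$ converges to a measure $\mu_E$, and $\mu^\eps\to\mu_E$ as $\eps\to0$. Choose $\alpha_\eps\in c_1(L)$ with
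\[
Q_{\eta_\eps}(\alpha_\eps)\leq\Theta,\qquad\int_Y|\Omega_{\eta_\eps}(\alpha_\eps)|\longrightarrow|\mu_E|.
\]
We have $\alpha_\eps\geq\cot\Theta\cdot\eta_\eps$, so $\alpha_\eps\geq-C\eps\eta'$ on the fibers of $p$. Thus
\[
\alpha_\eps'=(1-\sqrt\eps)\alpha_\eps+\sqrt\eps\,\alpha_0
\]
is a Finsler metric for small $\eps$. For a large fixed $C'$, the K\"ahler form $\chi_\eps=\alpha_\eps+C'\eta'$ dominates $\pm\alpha_\eps$, $\pm\alpha_0$, $p^*\omega$ and $\eta'$. By multilinearity,
\[
\big|\Omega(\alpha'_\eps)-\Omega_{\eta_\eps}(\alpha_\eps)\big|\leq C\sqrt\eps\,\chi_\eps^d.
\]
The class of $\chi_\eps$ is fixed, so $V(\alpha_\eps')\to|\mu_E|$. Together with (1), this gives $|\mu_E|=\inf V$.

Finally, for any Finsler metric the function $h_\theta(\mu_\alpha)-h_\theta(\mu_E)$ is non-negative, and its integral is $2(V(\alpha)-|\mu_E|)$. Along a minimizing sequence it is uniformly Lipschitz, and so tends to zero uniformly. Hence $\mu_{\alpha_j}\to\mu_E$.
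\end{proof}

\begin{proof}[Proof of Corollary~\ref{DUY}]
Put $\mu_0=|\int_Y\Omega|\,\delta_\theta$. If $\alpha_j$ are approximate solutions, then
\[
\Big|V(\alpha_j)-e^{-i\theta}\int_Y\Omega\Big|\leq\int_Y|Q(\alpha_j)-\theta|\,|\Omega(\alpha_j)|\to0,
\]
so $\mu_{\alpha_j}\to\mu_0$. By Theorem~\ref{main}(1), every limit point $\mu$ of $\mu_k$ satisfies $h(\mu)\leq h(\mu_0)$. By Riemann-Roch, $|\mu|\geq\lim k^{-d}|Z_k(S^kE)|=|\mu_0|$. So $\mu=\mu_0$ by \eqref{hint}. Conversely, if $\mu_E=\mu_0$, then any minimizing sequence consists of approximate solutions, by Theorem~\ref{main}(2).
\end{proof}

We have used only that $p:Y\to X$ is a smooth projective morphism and that $L$ is relatively ample. Theorem~\ref{main} therefore holds for the direct images $p_*L^k$ in this generality. Flag bundles give the corresponding statement for all Schur powers of $E$.

\section{The algebraic lifted angle}\label{sec:wind}

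In the small radius limit, the winding number formula forces the Steiner polynomial $P(z)=\int_X(\alpha+z\omega)^n$ to have no roots in the right half-plane. Truncated binomial polynomials are known to violate this in convex geometry \cite{HHS}. We show that they also arise from pairs of classes for which the equation is solvable.

\begin{lem}\label{roots}
The polynomial $b(x)=\sum_{m=0}^7\binom{12}mx^m$ has two roots with positive real part and five with negative real part.
\end{lem}

\begin{proof}
Write $b(it)=u(t^2)+itv(t^2)$, where
\[
u(s)=1-66s+495s^2-924s^3,\qquad v(s)=12-220s+792s^2-792s^3.
\]
Their signs are
\[
\begin{array}{c|ccccccc}
s&0&1/20&1/10&1/5&1/3&1/2&1\\\hline
u&+&-&-&+&-&-&-\\
v&+&+&-&-&-&+&-
\end{array}
\]
This locates all roots of both cubics. As $t$ runs from $0$ to $\infty$, the path $b(it)$ avoids the origin, visits the quadrants I, II, III, IV, III, II, III, and ends in the direction $-i$. Its argument thus increases by $\frac{3\pi}2=(5-2)\frac\pi2$.
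\end{proof}

\begin{proof}[Proof of Theorem~\ref{wind}]
Let $X$ be the blow-up of $\PP^{12}$ along a coordinate $\PP^4$. It is a toric $\PP^5$-bundle over $\PP^7$. Let $A$ and $B$ be the pullbacks of the hyperplane classes of $\PP^{12}$ and $\PP^7$. Then $A^{12-m}B^m$ equals $1$ for $m\leq7$, and vanishes otherwise. Take the K\"ahler classes
\[
[\alpha]=A+aB,\qquad[\omega]=A+\delta B,
\]
with $a$ a large integer and $\delta>0$ rational and small depending on $a$. Then
\[
P(z)=(1+z)^{12}\,b\Big(\frac{a+\delta z}{1+z}\Big).
\]
Its roots are $-1$, five times, and the numbers $(a-x)/(x-\delta)$ with $b(x)=0$. By Lemma~\ref{roots}, two of them lie in the open right half-plane and ten in the open left half-plane.

For a subvariety $V$, put $P_V(z)=\int_V(\alpha+z\omega)^{\dim V}$ and $c_V=P_V'(0)/P_V(0)$. By Collins-Sz\'ekelyhidi \cite{CSz}, the $J$-equation $\tr_\chi\omega=c_X$ has a K\"ahler solution $\chi\in[\alpha]$ provided that $c_V<c_X$ for all proper toric subvarieties $V$. These are finitely many strict inequalities, so it suffices to check them at $\delta=0$.

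The toric subvarieties of the exceptional divisor are products $\PP^l\times\PP^j$ with $j\leq4$, and have $c_V=j$. The others are strict transforms of linear spaces. They are $\PP^j$-bundles over $\PP^l$, with $j\leq5$ and $l\leq7$. For these,
\[
P_V(z)=\sum_{m\leq l}\binom{l+j}ma^m(1+z)^{l+j-m},\qquad c_V=j+\frac l{(j+1)a}+O(a^{-2}).
\]
For large $a$ the maximum is attained only at $(j,l)=(5,7)$, that is, at $V=X$. So $\chi$ exists. For $n>12$ we take the product with $\PP^{n-12}$, adding the Fubini-Study form to both $\chi$ and $\omega$. This preserves the $J$-equation, and only adds roots of $P$ at $-1$.

Let $L$ have class $k[\alpha]$, with $k$ large. Its topological angle is $\theta_k=\arg P(i/k)=c_X/k+O(k^{-3})$. If $\lambda_j$ are the eigenvalues of $k\chi$ with respect to $\omega$, then $\sum_j\lambda_j^{-1}=c_X/k$. So for large $k$ we have $\sum_j\arccot\lambda_j<\pi$, and $\sum_{j\neq l}\arccot\lambda_j<\theta_k$ for every $l$. By Collins-Jacob-Yau \cite{CJY}, these conditions imply that $L$ has a dHYM solution of phase $\hat\theta=n\frac\pi2-\theta_k$.

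On the other hand, $Z_X(t)$ is a real multiple of $\overline{P(it/k)}$. Its winding angle from $\infty$ to $1$ is therefore the increase of $\arg P(is)$ for $s\in[1/k,\infty)$. Since $P$ has exactly two roots in the right half-plane, this increase is $(n-4)\frac\pi2-\theta_k=\hat\theta-2\pi$.
\end{proof}

\end{document}
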